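\documentclass[aps,prl,10pt,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Order from quantum disorder selects the topological critical point:\\
exact results for the bosonic quantum anomalous Hall model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Ye found, partly numerically, that order from quantum disorder (OFQD) generates a topological transition in the quadratic theory of the bosonic quantum anomalous Hall model. We prove that this transition occurs in the spectral function of the full interacting Hamiltonian in the limit of large filling, with the thermodynamic limit taken first if desired. We also identify its mechanism by solving the quadratic theory exactly for a class of lattice models. A single matrix element both opens the topological gap and raises the zero-point energy. OFQD therefore selects the critical point whenever a winding number $w$ is nonzero, and the Chern number jumps by $2|w|$, which can be arbitrarily large. Anisotropic hopping gives an OFQD-induced canted phase with no topological transition, which answers a question of Sun and Ye.
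\end{abstract}

\maketitle

{\sl 1. Introduction.}---
The Bogoliubov bands of a lattice condensate can carry Chern numbers \cite{Shindou,Ueda}. These depend on the condensate as well as on the hopping, as has been shown for orbital condensates \cite{Xu} and for spin-orbit coupled ones \cite{Pan,Huang}. When the condensate is classically degenerate, it is chosen by order from quantum disorder (OFQD) \cite{Henley,Barnett}, so zero-point motion decides the band topology.

Sun and Ye \cite{SY} studied this effect in the bosonic quantum anomalous Hall (QAH) model realized with $^{87}$Rb \cite{Wu}. At zero Zeeman field $h$, OFQD selects an in-plane antiferromagnetic superfluid \cite{SWYCD}. A weak field cants it until it saturates at $h_c$, a response called nearly order from quantum disorder (NOFQD) \cite{NOFQD}. Ref.~\cite{SY} located two Dirac points at $h=0$ and found a topological phase transition (TPT) there, across which the Chern number of the two upper bands changes from $-1$ to $+1$.

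Several points were left open. The selected state was obtained numerically or perturbatively \cite{SWYCD,NOFQD}. The gap and Chern numbers of the canted phase were evaluated numerically. The canted state is not a stationary point of the classical energy, and the corrections that stabilize it were assumed not to affect the topology. Ref.~\cite{SY} also asks whether some OFQD produces no TPT, and whether NOFQD and a TPT always come together.

In this Letter we settle these points for every value of $g=nU$, where $n$ is the filling and $U$ the interaction. First, we obtain the four Bogoliubov bands in closed form for any condensate direction, and express the Chern number as a winding number. Second, we prove that OFQD selects an in-plane state in a whole class of models, and that this state is a topological critical point whenever the winding number is nonzero. Third, we show that NOFQD occurs throughout the class, while a TPT need not. Finally, we prove that the exact energy, magnetization and spectral function of the nearest-neighbor model converge to those of the selected state as $n\to\infty$ at fixed $g$ and $nh$.

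Quantum selection has been proved for a fixed number of degrees of freedom \cite{Deleporte}. Bogoliubov spectra have been derived for mean-field gases that are confined \cite{LNSS}, or whose volume is restricted in terms of the density \cite{DN}. Our last result treats a degenerate condensate with no relation between volume and filling.

{\sl 2. The Hamiltonian and its degenerate condensates.}---
We consider
\begin{equation}
H=-\sum_{i,\,l=x,y}\big[a_i^\dagger(t_l\sigma_z-it_s\sigma_l)a_{i+l}+{\rm h.c.}\big]
-h\sum_i a_i^\dagger\sigma_z a_i+\frac U2\sum_i n_i^2-\mu\sum_i n_i ,
\label{H}
\end{equation}
with $t_x,t_y,U>0$ and $0<t_s<t_s^{\max}=\sqrt{(t_x+t_y)\min(t_x,t_y)}$. The isotropic case $t_x=t_y=t$, $t_s<\sqrt2t$, is the model of Ref.~\cite{SY}, with $U$ normalized as in Ref.~\cite{NOFQD}. Put $W=2(t_x+t_y)$, $g=\mu+W>0$ and $n=g/U$.

Following Ref.~\cite{SWYCD}, set $b_i=a_i$ on sublattice $A$ and $b_i=\sigma_za_i$ on sublattice $B$. Up to a constant,
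\begin{equation}
H=b^\dagger Kb+\frac U2\sum_i(n_i-n)^2-\frac1n\sum_i\bet\cdot b_i^\dagger\bsig b_i,
\qquad K(\bk)=W-\gamma\rho_x+\rho_y\,\bd\cdot\bsig .
\label{Hb}
\end{equation}
The Pauli matrices $\rho$ act on the sublattice index, and $\bk$ lies in the reduced Brillouin zone (RBZ). The coefficients are
\[
\gamma=2t_x\cos k_x+2t_y\cos k_y,\qquad \bd=2t_s(\sin k_y,-\sin k_x,0),\qquad \eta_z=nh .
\]
The in-plane part of $\bet$ is an added pinning field, which is zero until Sec.~7.

The eigenvalues of $K$ are $\epsilon_\pm=W\pm E$, with $E=\sqrt{\gamma^2+\bd^2}$. The identity
\begin{equation}
W^2-E^2=4t_xt_y(\cos k_x-\cos k_y)^2+\sum_l(2Wt_l-4t_s^2)\sin^2k_l
\label{sos}
\end{equation}
shows that $K\ge0$ and that its zero modes are the uniform spinors. At $h=0$, every $b_i=\sqrt n\chi$ with $\chi^\dagger\chi=1$ is thus a classical ground state. We label it by the unit vector $\bmm=\chi^\dagger\bsig\chi$, with polar angles $(\theta,\phi)$. Its fluctuations are governed by
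\begin{equation}
H^{(2)}=\psi^\dagger K\psi+\frac g2\sum_i(\chi^\dagger\psi_i+\psi_i^\dagger\chi)^2 .
\label{H2}
\end{equation}
A field $h=\eta_z/n$ enters at this order only through the energy $-\eta_zm_z$ per site. Section 7 justifies this expansion.

Sections 3--6 apply to a larger class of models. There $\gamma$ and $\bd$ may be any real trigonometric polynomials, even and odd respectively, that change sign under $\bk\to\bk+(\pi,\pi)$. We require that $E\le\gamma(0)=W$ and that the vectors $\bd(\bk)$ span the $xy$ plane.

{\sl 3. The Bogoliubov bands in closed form.}---
Quantize the spin along $\bmm$, with components $\parallel$ and $\perp$, and let $P$ project on $\parallel$. Write $d_1+id_2=e^{-i\phi}(d_x+id_y)$. Then $\bd\cdot\bsig$ has diagonal entries $\pm d_\parallel=\pm d_1\sin\theta$ and lower off-diagonal entry
\begin{equation}
D=d_1\cos\theta+id_2,\qquad |D|=|\bd\times\bmm| .
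\label{D}
\end{equation}
The Bogoliubov equations are
\[
\omega u=K(\bk)u+gP(u+v),\qquad -\omega v=K(-\bk)^*v+gP(u+v),
\]
where $K(-\bk)^*$ is $K(\bk)$ with $D$ replaced by $D^*$.

Multiply the $\perp$ components by $\rho_y$. The sublattice index then appears only through $-\gamma\rho_x+d_\parallel\rho_y$, whose eigenvalues are $sr$, with $s=\pm$ and $r=\sqrt{E^2-|D|^2}$. The problem splits into two blocks,
\begin{equation}
K_s=\begin{pmatrix}W+sr&D^*\\ D&W-sr\end{pmatrix}.
\label{Ks}
\end{equation}
After absorbing the phase of $D$ into $u_\perp$ and $v_\perp$, we get $\omega^2(u+v)=K_s(K_s+2gP)(u+v)$. The characteristic polynomial in $x=\omega^2$ is
\begin{equation}
p_s(x)=(x-\epsilon_+^2)(x-\epsilon_-^2-2g\epsilon_-)-2g(E+sr)(x+\epsilon_+\epsilon_-).
\label{ps}
\end{equation}
Define
\[
E_*=\frac{gW}{2W+g},\qquad \omega_0=W+E_* .
\]
The four bands are
\begin{equation}
\omega_{s\pm}^2=W^2+E^2+g(W+sr)\pm\sqrt{(2W+g)^2(E_*+sr)^2+4W(W+g)|D|^2}.
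\label{bands}
\end{equation}
In increasing order we call them $\omega_1,\dots,\omega_4$.

Now evaluate Eq.~\eqref{ps} at $x=\omega_0^2$. As $E$ grows, $\epsilon_+^2$ increases and $\epsilon_-^2+2g\epsilon_-$ decreases, and both equal $\omega_0^2$ at $E=E_*$. The first term is therefore negative unless $E=E_*$. The second term is nonpositive because $r\le E$. At $E=E_*$ it vanishes only for $s=-$ and $D=0$, and then $p_-(x)=(x-\omega_0^2)^2$. Hence
\begin{equation}
\omega_2(\bk)<\omega_0<\omega_3(\bk)\quad\text{unless}\quad E(\bk)=E_*\ \text{and}\ \bd(\bk)\times\bmm=0,
\label{gap}
\end{equation}
and in the exceptional case $\omega_2=\omega_3=\omega_0$.

We call the set $E=E_*$ the inversion ring. If $D$ has no zero on it, there is a full gap over the whole RBZ. This gap contains the same frequency $\omega_0$ for every $\bmm$.

{\sl 4. The Chern number as a winding number.}---
Let $C_{3+4}$ be the combined Chern number of the two upper bands, in the convention of Ref.~\cite{SY}. Unlike the lower bands, they are regular at $\bk=0$. Section A of the Supplemental Materials (SM) proves that whenever the gap is open,
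\begin{equation}
C_{3+4}=-\frac1{2\pi}\oint_{\partial\{E<E_*\}}d\arg D .
\label{Cwind}
\end{equation}
This is an interacting analog of the band-inversion-surface formula for free particles \cite{BIS}. Here the ring is created by $g$.

Assume $\bd\ne0$ on the ring, and let $w$ be the winding number of $d_x+id_y$ along it. By Eq.~\eqref{D}, the real-linear map $\bd\mapsto D$ has determinant $\cos\theta$. Thus for every $m_z\ne0$ the gap is open and
\begin{equation}
C_{3+4}=-w\,\sgn(m_z).
\label{C}
\end{equation}
If $w\ne0$, the gap must close at every point of the equator $m_z=0$, since the Chern number differs on its two sides.

{\sl 5. The OFQD potential and the states it selects.}---
The ground-state energy of Eq.~\eqref{H2} per site is $e(\bmm)=\frac14\langle\sum_j\omega_j\rangle_\bk-W$, where $\langle\cdot\rangle_\bk$ is the RBZ average. Equation \eqref{ps} gives
\[
\prod_j(\nu^2+\omega_j^2)=p_+(-\nu^2)\,p_-(-\nu^2)=F\,(1+\lambda|D|^2),
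\]
where
\[
F=\prod_\pm(\nu^2+\epsilon_\pm^2)(\nu^2+\epsilon_\pm^2+2g\epsilon_\pm),\qquad
\lambda=\frac{4g^2(\nu^2-\epsilon_+\epsilon_-)^2}{F}.
\]
Both depend only on $E$ and $\nu$. Using $\pi(\omega-\omega')=\int_0^\infty d\nu\,\ln[(\nu^2+\omega^2)/(\nu^2+\omega'^2)]$, we find
\begin{equation}
e(\bmm)={\rm const}+\int_0^\infty\frac{d\nu}{4\pi}\Big\langle\ln\big(1+\lambda|D|^2\big)\Big\rangle_\bk,
\qquad |D|^2=d_2^2+m_z^2d_1^2 .
\label{e}
\end{equation}
This is the mechanism behind the TPT. The matrix element $D$ that keeps the gap open in Eq.~\eqref{gap} raises the zero-point energy at every momentum.

We need two bounds on $\lambda$. For $\nu>0$, the product $\prod_\pm(\nu^2+\epsilon_\pm^2+2g\epsilon_\pm)$ exceeds both $4gW(\nu^2+\epsilon_+\epsilon_-)$ and $4g^2\epsilon_+\epsilon_-$. Also $\prod_\pm(\nu^2+\epsilon_\pm^2)\ge(\nu^2+\epsilon_+\epsilon_-)^2$. Hence
\begin{equation}
\int_0^\infty\lambda\,d\nu\le\frac gW\int_0^\infty\frac{(\nu^2+\epsilon_+\epsilon_-)\,d\nu}{\prod_\pm(\nu^2+\epsilon_\pm^2)}\le\frac{\pi g}{2W^2},
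\qquad \lambda\,(W^2-E^2)<1 .
\label{lam}
\end{equation}
The first two $\bmm$-derivatives of the logarithm in Eq.~\eqref{e} are $O(\lambda\bd^2)$, so $e$ is twice continuously differentiable. At fixed $\phi$,
\begin{equation}
\frac{\partial e}{\partial m_z}=m_zI(m_z),\qquad
I(m_z)=\int_0^\infty\frac{d\nu}{2\pi}\Big\langle\frac{\lambda d_1^2}{1+\lambda(d_2^2+m_z^2d_1^2)}\Big\rangle_\bk .
\label{I}
\end{equation}
The function $I$ is continuous, and it is positive because $d_1\not\equiv0$. It therefore lies between two positive constants for all $m_z$ and $\phi$.

Every minimizer of $e-nhm_z$ satisfies either $nh=m_zI(m_z)$, or $m_z=\sgn\,h$ with $n|h|\ge I(1)$. So in the whole class $m_z=0$ at $h=0$, and $\sgn\,m_z=\sgn\,h$ otherwise. The state is canted at small $h$ and saturates at a finite field. In other words, NOFQD always occurs.

For the isotropic model we can say more. Section B of the SM proves that at any fixed $0<\theta<\pi$, the minima of $e$ are exactly $\phi=\pm\pi/4,\pm3\pi/4$. This holds for all $g>0$ and $t_s<\sqrt2t$.

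If $t_s\le t$, Eq.~\eqref{sos} gives $\bd^2\le W^2-E^2$, so $\lambda d_1^2<1$ by Eq.~\eqref{lam}. Then
\[
\partial_{m_z}^2\ln(1+\lambda|D|^2)=\frac{2\lambda d_1^2\,(1+\lambda d_2^2-\lambda d_1^2m_z^2)}{(1+\lambda|D|^2)^2}
\]
is positive almost everywhere, and $e$ is strictly convex in $m_z$. The magnetization curve is therefore continuous and is given by
\begin{equation}
nh=m_zI(m_z)\quad\text{for}\quad |h|\le h_c=I(1)/n .
\label{eos}
\end{equation}
Since $I$ decreases with $|m_z|$, this curve lies strictly below the approximation $m_z=h/h_c$ of Refs.~\cite{SY,NOFQD} for $0<h<h_c$.

{\sl 6. The TPT at $h=0$, and NOFQD without a TPT.}---
Sections 4 and 5 together give
\begin{equation}
C_{3+4}=-w\,\sgn(h)\qquad(h\ne0).
\label{main}
\end{equation}
So OFQD generates a TPT if and only if $w\ne0$. It takes place at $h=0$, and the canted phase contains no other. The integer $w$ is the sum of the indices of the zeros of $\bd$ inside the ring. We consider three cases.

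(I) {\it The isotropic model.} In the RBZ, $\bd$ vanishes at $\bk=0$, where $E=W>E_*$. Its only other zero is $X=(\pi,0)$, where $E=0$ and the index is $-1$. Thus $C_{3+4}=\sgn\,h$ for all $g>0$ and $t_s<\sqrt2t$. At $h=0$ and $\phi=-\pi/4$, Eq.~\eqref{gap} places the touchings at $E=E_*$, $\sin k_x=\sin k_y$. These are the Dirac points of Ref.~\cite{SY}. By Eq.~\eqref{bands}, their splitting at small field is
\begin{equation}
\omega_3-\omega_2\simeq\frac{2\sqrt{W(W+g)}}{\omega_0}\,|\bd|\,|m_z|,\qquad m_z\simeq\frac{nh}{I(0)} .
\label{mass}
\end{equation}
This agrees with the Dirac masses of Ref.~\cite{SY} once the factor $h$ in them is replaced by $\cos\theta$. At fixed $g$, the splitting exceeds the Zeeman energy by a factor of order $n$.

(II) {\it Anisotropic hopping, $t_x>t_y$.} Now $E(X)=2(t_x-t_y)$, and $X$ is inside the ring exactly when
\begin{equation}
g>g_c=2(t_x^2-t_y^2)/t_y .
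\label{gc}
\end{equation}
For $g<g_c$ we have OFQD and NOFQD, but $C_{3+4}=0$ for both signs of $h$. The two criteria compared in Ref.~\cite{SY} therefore do not coincide in general. For $g>g_c$ the TPT is present, although the free bands stay gapped for $|h|<2(t_x-t_y)$ and have no transition there.

(III) {\it Longer-range spin-orbit coupling.} Keep the isotropic $\gamma$ and take $d_x+id_y=t'(\sin k_x+i\sin k_y)^p$, with $p$ odd. For small $t'$, Eq.~\eqref{sos} at $t_s=0$ shows that $E\le W$. Then $w=-p$, and the Chern number jumps by $2p$.

{\sl 7. The TPT beyond the quadratic level.}---
We return to the full nearest-neighbor Hamiltonian \eqref{Hb} on an $L\times L$ torus, with $L$ even. Let $\mathcal E_0$ be its lowest energy in Fock space, and $\langle\cdot\rangle$ the equal-weight average over its ground states. The exact spectral function is the $4\times4$ matrix in spin and sublattice indices
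\[
\mathcal A(\bk,\omega)=\int\frac{d\tau}{2\pi}\,e^{i\omega\tau}\big\langle[b_\bk(\tau),b_\bk^\dagger]\big\rangle .
\]

{\bf Theorem.} {\it Fix $t_x,t_y,t_s,g$ and $\bet$. Let $n\to\infty$ and $L\to\infty$ along any sequence. Then
\begin{equation}
\mathcal E_0/L^2\to e_*=\min_\bmm\,[e(\bmm)-\bet\cdot\bmm].
\label{T1}
\end{equation}
If the minimizer $\bmm$ is unique, then $\langle b_i^\dagger\bsig b_i\rangle/n\to\bmm$ and
\begin{equation}
\mathcal A(\bk,\omega)\to\sum_{j=1}^4u_j(\bk)u_j(\bk)^\dagger\,\delta\big(\omega-\omega_j(\bk)\big).
\label{T2}
\end{equation}
Here $\omega_j$ and $u_j$ are the frequencies and particle amplitudes of the normalized modes of Sec.~3 for this $\bmm$. The limit \eqref{T2} holds after averaging over $\bk$ and integrating over $\omega$ against any continuous function with compact support in $\bk\ne0$, $\omega>0$.}

The proof is in Secs.~C and D of the SM. It does not assume long-range order. Since the sequence is arbitrary, one may take $L\to\infty$ first.

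To choose a domain, add an arbitrarily weak in-plane $\bet$ along one of the minima of $e$. That minimum becomes unique and nondegenerate, so the minimizer stays unique for small $nh$. The pinning energy is even in $m_z$, so the minimizer still satisfies $m_z=0$ at $h=0$ and $\sgn\,m_z=\sgn\,h$. In the isotropic model with $t_s\le t$, convexity gives uniqueness for all $nh$.

For $m_z\ne0$, the limiting spectral weight above $\omega_0$ is the matrix $u_3u_3^\dagger+u_4u_4^\dagger$. The map $(u,v)\mapsto u$ is injective on the upper modes, because they have $|u|^2>|v|^2$. The range of this matrix thus forms a rank-two bundle, which extends smoothly through $\bk=0$ and has Chern number \eqref{main}. The gap, its closing at $h=0$ and the jump of the Chern number are therefore all properties of the large-filling limit of the exact Green's function.

{\sl 8. Experimental detections.}---
Three predictions can be tested by momentum-resolved spectroscopy. First, the gap contains the fixed frequency $\omega_0$ throughout the canted phase. Second, by Eq.~\eqref{mass} the Dirac splitting measures $m_z(h)$, and hence the OFQD potential. Third, unequal lattice depths along $x$ and $y$ switch off the TPT at the threshold \eqref{gc}.

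Our model has one orbital per site and a spin-independent interaction. Higher orbitals and spin-dependent scattering produce a classical anisotropy \cite{Pan,Huang}. It must be small compared with the variation of $e(\bmm)$ for OFQD to dominate.

{\sl 9. Conclusions.}---
In the models studied here, lowering the zero-point energy suppresses the matrix element that opens the topological gap. This explains why OFQD lands on a critical point, and it reduces the existence and size of the TPT to one integer. For the nearest-neighbor model the transition survives all interactions in the large-filling limit. The theorem gives no rate of convergence, so the linewidth of the Dirac modes at finite filling remains open. The four-minimum regime $t_s>\sqrt2t$ \cite{SWYCD} is also outside our analysis.

\bigskip
\begin{center}\textbf{\large Supplemental Materials}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

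Sections A and B complete the quadratic theory. Sections C and D prove the theorem of Sec.~7.

\section{A. Derivation of the winding formula}

We use a two-patch argument \cite{Kohmoto}. Since $H^{(2)}\ge0$, modes with $\omega>0$ have $|u|^2>|v|^2$. The two upper modes span a smooth bundle $\mathcal V$ over the RBZ. There is one in each block \eqref{Ks}, and it has $\omega\ge\epsilon_+$ because $p_s(\epsilon_+^2)\le0$.

If $D\ne0$, the $\perp$ row of the equation for $u$ gives
\begin{equation}
u\propto(\omega-W+sr,\;D),\qquad \omega-W+sr\ge E+sr>0 .
\label{u}
\end{equation}
If $D=0$, the blocks are diagonal. The upper mode of block $+$ is then purely $\parallel$. That of block $-$ is purely $\parallel$ for $E<E_*$ and purely $\perp$ for $E>E_*$.

Define two linear maps $\mathcal V_\bk\to\mathbb C^2$,
\[
\pi_1(u,v)=u_\parallel,\qquad \pi_2(u,v)=\big[(K-\epsilon_-)u\big]_A .
\]
The first takes the two sublattice amplitudes of spin $\parallel$, and the second takes two spin amplitudes on sublattice $A$. By the preceding paragraph, $\pi_1$ is invertible if $D\ne0$ or $E<E_*$.

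For $E>0$, the matrix $K-\epsilon_-$ is $2E$ times the projector on the upper free bands. A vector in those bands is determined by its $A$ component, because $K-W$ is off-diagonal in the sublattice index. If $D\ne0$, the upper free vector of block $s$ is $(E+sr,D)$, which has positive overlap with Eq.~\eqref{u}. If $D=0$ and $E>E_*$, then $u$ is itself an upper free vector. So $\pi_2$ is invertible if $D\ne0$ or $E>E_*$.

Thus $\pi_1$ trivializes $\mathcal V$ inside the ring, $\pi_2$ does so outside, and both do so near the ring. There Eq.~\eqref{u} gives $(K-\epsilon_-)u=c_s(K-\epsilon_-)Pu$ with $c_s>0$. For $u_\parallel=(\alpha_A,\alpha_B)$,
\[
\big[(K-\epsilon_-)Pu\big]_A=\big(E\alpha_A-(\gamma+id_\parallel)\alpha_B,\;-iD\alpha_B\big).
\]
Therefore $\det(\pi_2\pi_1^{-1})=-ic_+c_-ED$. The traces $\mathfrak a_{1,2}$ of the Berry connection $i(u^\dagger du-v^\dagger dv)$ in the two orthonormalized frames obey $\mathfrak a_1-\mathfrak a_2=-d\arg D$. Stokes' theorem gives Eq.~\eqref{Cwind}.

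If $E_*$ is a critical value of $E$, one uses a nearby regular level. Passing to a periodic Bloch basis multiplies the determinant by $e^{\pm ik_x}$. This has no effect, since $\oint dk_x=0$ on a boundary.

\section{B. Selection of the diagonal directions}

Take $t_x=t_y=t$ and $\kappa=t_s/(\sqrt2t)<1$. The RBZ is $|k_\pm|<\pi/2$, with $k_\pm=(k_x\pm k_y)/2$. In axes along the two diagonals,
\[
\gamma=W\cos k_+\cos k_-,\qquad \bd=\kappa\gamma\,(\tan k_+,\tan k_-).
\]
Write $(\tan k_+,\tan k_-)=\sqrt y\,(\cos\varphi,\sin\varphi)$, $S=\sin^22\varphi$ and $x=W^2/E^2>1$. Then
\[
1+y+Sy^2/4=x(1+\kappa^2y),\qquad \bd^2=E^2\frac{\kappa^2y}{1+\kappa^2y}.
\]
For $S>0$ the first equation has exactly one positive root $y$, which decreases with $S$. So $(x,\varphi)$ are coordinates up to a null set, and
\[
dk_+dk_-=\frac{dy\,d\varphi}{2(1+y+Sy^2/4)}=J\,dx\,d\varphi,\qquad
J=\frac1{2x\sqrt{(1-\kappa^2x)^2+(x-1)S}} .
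\]
At fixed $x$ and $\nu$, the kernel $\lambda$ is constant. Both $J$ and $Y=\lambda\bd^2$ are then decreasing functions of $S$.

Let $\alpha$ be the azimuth of $\bmm$ measured from a diagonal, so that $|D|^2=\bd^2[1-\sin^2\theta\cos^2(\varphi-\alpha)]$. The product of $1+\lambda|D|^2$ at $\varphi$ and at $\varphi+\pi/2$ is
\[
(1+Y)(1+Y\cos^2\theta)\big[1+q\sin^22(\varphi-\alpha)\big],\qquad
q=\frac{Y^2\sin^4\theta}{4(1+Y)(1+Y\cos^2\theta)} .
\]
The coefficient $q$ increases with $Y$. At fixed $x$ and $\nu$, the $\alpha$-dependent part of Eq.~\eqref{e} is a positive multiple of
\[
\int d\varphi\,J\ln\big[1+q\sin^22(\varphi-\alpha)\big]
=\int_0^1d\sigma\int_{\sin^22(\varphi-\alpha)>\sigma}\frac{Jq}{1+q\sigma}\,d\varphi .
\]
For $\lambda\sin\theta\ne0$, the last integrand is a strictly decreasing function of $S(\varphi)$. The length of the inner domain is independent of $\alpha$. The inner integral is therefore smallest exactly when this domain is $\{S(\varphi)>\sigma\}$, that is, when $\alpha$ is a multiple of $\pi/2$. Integrating over $\sigma$, $x$ and $\nu$ proves the claim.

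\section{C. The exact ground-state energy and magnetization}

Put $\Phi_i=(n_i-n)/\sqrt n$, so that the interaction is $\frac g2\sum_i\Phi_i^2$. Constants $C$ are independent of $n$, $L$ and the box size $\ell$ introduced below. Constants $C_\ell$ may depend on $\ell$. Limits refer to $n,L\to\infty$. The lower bound combines box localization \cite{LY} with a coherent-state substitution \cite{LSY}.

{\it Upper bound.} Take the Gaussian ground state of $H^{(2)}+\delta\sum_i\psi_i^\dagger\psi_i$, with $\delta>0$. Comparison with the vacuum gives $\langle\psi_i^\dagger\psi_i\rangle\le g/\delta$ in this state, so its on-site moments are bounded uniformly in $L$. Use it as a trial state with $b_i=\sqrt n\chi+\psi_i$. Then
\[
b^\dagger Kb=\psi^\dagger K\psi,\qquad
\Phi_i=\chi^\dagger\psi_i+\psi_i^\dagger\chi+\psi_i^\dagger\psi_i/\sqrt n .
\]
The Bogoliubov frequencies are continuous in $\bk$ and $\delta$. Letting $\delta\to0$ last gives $\limsup\mathcal E_0/L^2\le e_*$.

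{\it Boxes.} Let $\kappa=t_s/t_s^{\max}$. Let $K^{(0)}$ and $K^{(1)}$ denote $K$ at $t_s=0$ and at $t_s=t_s^{\max}$, so that $K=(1-\kappa)K^{(0)}+\kappa K^{(1)}$. The first part is a lattice Laplacian. For the second, use $2WK=K^2+W^2-E^2$ and Eq.~\eqref{sos} at $t_s^{\max}$. This writes $b^\dagger Kb$ as a sum of local squares of linear forms that vanish on uniform spinors. The sum includes every bond difference with positive weight.

For an $\ell\times\ell$ box $\Lambda$, with $\ell$ even and $V=\ell^2$, let $H_\Lambda$ consist of the squares and on-site terms supported in $\Lambda$. The zero modes of its hopping matrix $K_\Lambda$ are exactly the uniform spinors. Its lowest energy obeys $\mathcal E_\Lambda\le CV$, by a coherent trial state. Hence
\begin{equation}
\sum_{\xi\subset\Lambda}\xi^\dagger\xi\le C\,(H_\Lambda-\mathcal E_\Lambda+V),
\label{coer}
\end{equation}
where $\xi$ runs over the $\Phi_i$ and the bond differences $b_{i\sigma}-b_{j\sigma}$. Tiling the torus and dropping the remaining squares gives
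\begin{equation}
\mathcal E_0\ge\lfloor L/\ell\rfloor^2\langle H_\Lambda\rangle-C\ell L .
\label{tile}
\end{equation}

{\it Low-energy states of a box.} Write $b_i=c/\sqrt V+\psi_i$, where $c$ is the uniform spinor mode. Let $N$ be the particle number in $\Lambda$, let $N_+=N-c^\dagger c$, and put $f=\sqrt{N_++1}$. Then
\[
\Phi_i=X_i+Y_i+\frac{N-nV}{V\sqrt n},\qquad
X_i=\frac{c^\dagger\psi_i+\psi_i^\dagger c}{\sqrt{nV}},\qquad
Y_i=\frac{\psi_i^\dagger\psi_i-N_+/V}{\sqrt n},
\]
with $\sum_i(X_i+Y_i)=0$. It follows that
\[
H_\Lambda\ge N_+/C_\ell+g(N-nV)^2/(2nV)-|\bet|N/n .
\]

Let $\Pi$ project on $H_\Lambda\le\mathcal E_\Lambda+V$. Its range lies in the sectors $|N-nV|\le C_\ell\sqrt n$. In these sectors $N_+\le C_\ell n$, so $\|\Phi_i\Psi\|\le C_\ell\|f\Psi\|$. Each $\Phi_i$ changes $N_+$ by at most one, while the hopping and field terms conserve it. Thus $\|[f,H_\Lambda]\Psi\|\le C_\ell\|f\Psi\|$, and
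\[
{\rm Re}\,(f^2\Psi,H_\Lambda\Psi)=(f\Psi,H_\Lambda f\Psi)+{\rm Re}\,(f\Psi,[f,H_\Lambda]\Psi)
\ge C_\ell^{-1}\|f^2\Psi\|^2-C_\ell\|f^2\Psi\|\,\|\Psi\| .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}
\|(N_++1)\Pi\|\le C_\ell .
\label{Np}
\end{equation}

{\it Lower bound in a box.} Let $\Psi$ be a normalized ground state of $H_\Lambda$. By Eq.~\eqref{Np}, $\|Y_i\Psi\|\le C_\ell n^{-1/2}$.

Expand the modes $c$ in coherent states, $(\mathcal J\Psi)(\zeta)=\langle\sqrt{nV}\zeta|\Psi\rangle$ with $\zeta\in\mathbb C^2$. The map $\mathcal J$ is an isometry for the measure $(nV/\pi)^2d^4\zeta$, and it commutes with the $\psi_i$ and $\psi_i^\dagger$. For any vector $\Psi'$,
\begin{gather*}
\mathcal Jc_\sigma^\dagger=\sqrt{nV}\zeta_\sigma^*\mathcal J,\qquad
\|(\mathcal Jc_\sigma-\sqrt{nV}\zeta_\sigma\mathcal J)\Psi'\|=\|\Psi'\|,\\
\|(|\zeta|^2-1)\mathcal J\Psi'\|^2=(nV)^{-2}\big(\Psi',[(c^\dagger c+2-nV)^2+c^\dagger c+2]\Psi'\big).
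\end{gather*}
Apply these to $\Psi$, $\psi_{i\sigma}\Psi$ and $\psi_{i\sigma}^\dagger\Psi$. Use Eq.~\eqref{Np}, $|c^\dagger c-nV|\le N_++C_\ell\sqrt n$ and $N_+\le C_\ell n$. With $\chi=\zeta/|\zeta|$ this gives
\[
\big\|\mathcal JX_i\Psi-(\chi^\dagger\psi_i+\psi_i^\dagger\chi)\mathcal J\Psi\big\|\le C_\ell n^{-1/2}.
\]
To the same accuracy, the field term is the average of $-V\bet\cdot\chi^\dagger\bsig\chi$. Since $\sum_i\Phi_i^2\ge\sum_i(X_i+Y_i)^2$, we obtain
\[
\mathcal E_\Lambda\ge\min_\bmm\big[\mathcal E^{(2)}_\Lambda(\bmm)-V\bet\cdot\bmm\big]-C_\ell n^{-1/2}.
\]
Here $\mathcal E^{(2)}_\Lambda$ is the lowest energy of Eq.~\eqref{H2} with $K$ replaced by $K_\Lambda$. The uniform modes decouple in that problem and contribute zero.

In terms of the Nambu matrix $\mathcal M\ge0$ and the Nambu metric $\tau_3$,
\[
\mathcal E^{(2)}_\Lambda=\tfrac14\|\mathcal M^{1/2}\tau_3\mathcal M^{1/2}\|_1-\tfrac12{\rm tr}K_\Lambda .
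\]
The matrix $\mathcal M'$ of the $\ell\times\ell$ torus differs from $\mathcal M$ by $O(\ell)$ in trace norm. The Powers--St{\o}rmer inequality \cite{PS} states that $\|\mathcal M^{1/2}-\mathcal M'^{1/2}\|_2^2\le\|\mathcal M-\mathcal M'\|_1$. Since $\|\mathcal M^{1/2}\|_2=O(\ell)$, the two energies differ by $O(\ell^{3/2})$. So $\mathcal E^{(2)}_\Lambda/V\to e(\bmm)$ uniformly in $\bmm$ as $\ell\to\infty$.

Together with Eq.~\eqref{tile} and the upper bound, this proves Eq.~\eqref{T1}. It also proves
\begin{equation}
\delta_\ell\equiv\limsup\,\langle H_\Lambda-\mathcal E_\Lambda\rangle/V\to0\qquad(\ell\to\infty).
\label{excess}
\end{equation}
In particular $\langle\xi^\dagger\xi\rangle\le C$, by Eq.~\eqref{coer}.

{\it Magnetization.} The energy $\mathcal E_0/L^2$ is concave in $\bet$, and minus the site average of $\langle b_i^\dagger\bsig b_i\rangle/n$ is a supergradient. If the minimizer is unique, $e_*$ is differentiable at $\bet$ with gradient $-\bmm$. The site average therefore tends to $\bmm$. Also $\langle n_i\rangle/n\to1$, so the nonnegative quantity $\langle b_i^\dagger(1-\bmm\cdot\bsig)b_i\rangle/n$ tends to zero on each sublattice. This gives the limit at every site.

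\section{D. The exact spectral function}

We show that the nonlinear terms in the equations of motion are negligible in the norm $\|O\|^2=\langle O^\dagger O+OO^\dagger\rangle$. This norm is invariant under time evolution.

Call the components of $z_i=b_i/\sqrt n$ and their adjoints {\it slow} operators. Call the operators $\xi$ of Eq.~\eqref{coer} and their adjoints {\it fast}. A {\it word} is a fixed product of such operators.

Let $\EE$ be the average over the Husimi distribution of the ground state. Then $\EE G=\langle T[G]\rangle$, where $T[G]$ is the anti-normally ordered operator with symbol $G$, and $T[G]\ge0$ if $G\ge0$. Inside $\EE$ and $T$, the letters $z$ and $\xi$ denote the corresponding classical variables.

Reordering a word produces contractions, which differentiate its factors with respect to $b$ or $b^*$. A derivative turns a fast variable into a constant or a slow variable, and a slow variable into a multiple of $n^{-1/2}$. A word with $p$ fast factors thus has a symbol of degree at most $p$ in the fast variables, with coefficients polynomial in the slow variables and in $n^{-1/2}$. Conversely, by induction on the degree, each such symbol comes from words with at most $p$ fast factors.

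{\it Step 1: large densities are rare.} Let $M_q=\max_{i\sigma}\langle b_{i\sigma}^{\dagger q}b_{i\sigma}^q\rangle$. In a ground state, $\langle O^\dagger[O,H]\rangle\le0$ for every $O$. For $O=b_{i\sigma}^q$ and $K'=K-\bet\cdot\bsig/n$,
\[
[O,H]=q\,b_{i\sigma}^{q-1}(K'b)_{i\sigma}+qU(n_i-n+q/2)\,O .
\]
Falling factorials of nonnegative integers satisfy $(x)_{q-1}\,y\le(x)_q+(y)_q+q(x)_{q-1}$. With the Cauchy--Schwarz inequality this gives
\[
UM_{q+1}\le C(M_q+qM_{q-1}).
\]
Since $U=g/n$ and $M_1\le Cn$, induction yields $M_q\le(Cn)^q$ for $q\le n$. Next, $(x+q)^q\le(3q)^q+3^q(x)_q$ implies $\EE|z_{i\sigma}|^{2q}\le C_0^q$ for $q\le n$, with some constant $C_0$. By Markov's inequality, the event $|z_{i\sigma}|^2>2C_0$ has probability at most $2^{-\lfloor n\rfloor}$. In the average of any fixed word we may therefore assume $|z|\le C$ and $|\xi|^2\le Cn$, with an error that tends to zero.

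{\it Step 2: the fast variables have small tails.} Let $T_R=T[\,|\xi|^2\,1(|\xi|^2>R)\,]$ for a fast $\xi$ in the box $\Lambda$. By positivity,
\[
T_R\le\frac2R\,\Pi\,T[|\xi|^4]\,\Pi+2(1-\Pi)\,T[|\xi|^2]\,(1-\Pi).
\]
In the sectors $|N-nV|\le C_\ell\sqrt n$, a slow factor is bounded by $C_\ell$ and a fast factor by $C_\ell f$. Split each word of $T[|\xi|^4]$ into two halves with at most two fast factors each. Equation \eqref{Np} then bounds the first term by $C_\ell/R$.

For the second term use $T[|\xi|^2]\le C(\xi^\dagger\xi+1)$. Average over the sublattice translates of $\xi$ in the box, and apply Eq.~\eqref{coer}. On the range of $1-\Pi$ we have $V\le H_\Lambda-\mathcal E_\Lambda$. Hence $\limsup\langle T_R\rangle\le C_\ell/R+C\delta_\ell$. By Eq.~\eqref{excess},
\begin{equation}
\lim_{R\to\infty}\limsup\,\EE\big[|\xi|^2\,1(|\xi|^2>R)\big]=0 .
\label{UI}
\end{equation}

{\it Step 3: the size of words.} By Step 1,
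\[
n^{-1}\EE|\xi|^4\le R^2/n+C\,\EE\big[|\xi|^2\,1(|\xi|^2>R)\big]+o(1).
\]
The left side therefore tends to zero by Eq.~\eqref{UI}. Consequently
\begin{equation}
n^{-1/2}\|O\|\to0\quad\text{for every word $O$ with at most two fast factors.}
\label{negl}
\end{equation}
We write $\approx$ for equality up to a finite sum of such terms $n^{-1/2}O$ with bounded coefficients.

If $O$ has one fast factor and at most $p$ slow ones, then
\begin{equation}
\limsup\|O\|\le C^{p+1}.
\label{size}
\end{equation}
Indeed, the only contraction in $O^\dagger O$ or $OO^\dagger$ that carries no factor $n^{-1/2}$ is the one between the two fast factors. The bound follows from $|z|\le C$ and $\EE|\xi|^2\le C$.

{\it Step 4: the dynamics.} The exact equations of motion are
\begin{align*}
[b_j,H]&=(Kb)_j+g\Phi_jz_j+n^{-1/2}(g/2-\bet\cdot\bsig)z_j,\\
[\Phi_j,H]&=z_j^\dagger(Kb)_j-(Kb)_j^\dagger z_j .
\end{align*}
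Since $K$ annihilates uniform spinors, $(Kb)_j$ is a linear combination of fast operators. So is $\sqrt n(z_j-z_0)$, where $0$ is a reference site. Collecting the fast operators into a vector $\boldsymbol\xi$, we obtain
\[
[\boldsymbol\xi,H]\approx\mathcal L(z_0)\boldsymbol\xi,\qquad [\xi_a,\xi_{a'}^\dagger]\approx\Omega_{aa'}(z_0).
\]
The matrices $\mathcal L$ and $\Omega$ have finite range and are affine in $z_0$ and $z_0^\dagger$. With $z_0$ replaced by $\chi$, they are exactly the equations of motion and commutators of $\psi_i-\psi_j$, its adjoint, and $\chi^\dagger\psi_j+\psi_j^\dagger\chi$ in the quadratic theory \eqref{H2}.

Let $O_p=[\mathcal L(z_0)^p\boldsymbol\xi]_a$. The commutator $[z_0,H]$ is $n^{-1/2}$ times a sum of words with at most one fast factor. Hence $[O_p,H]\approx O_{p+1}$. Also $O_p$ is a sum of words whose coefficients add up in modulus to at most $C^p$. Equation \eqref{size} then gives $\limsup\|O_p\|\le C^{p+1}$, with a larger $C$.

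Iterate the integrated equation of motion $q$ times and use Eq.~\eqref{negl}. For each fixed time $\tau$,
\[
\limsup\Big\|\xi_a(\tau)-\sum_{p<q}\frac{(-i\tau)^p}{p!}O_p\Big\|\le\frac{C^{q+1}|\tau|^q}{q!}.
\]
Moreover $[O_p,\xi_{a'}^\dagger]\approx[\mathcal L(z_0)^p\Omega(z_0)]_{aa'}$.

By the last paragraph of Sec.~C, and because $\EE(|z_0|^2-1)^2\le C/n$, the distribution of $z_0$ concentrates on the circle $\{e^{i\alpha}\chi\}$ belonging to the minimizer $\bmm$. Take $\xi_a$ and $\xi_{a'}$ to be differences of annihilation operators. The matrix element above is then independent of $\alpha$, by $U(1)$ invariance. Letting $q\to\infty$ gives
\begin{equation}
\big\langle[\xi_a(\tau),\xi_{a'}^\dagger]\big\rangle\to\big[e^{-i\tau\mathcal L(\chi)}\Omega(\chi)\big]_{aa'},
\label{conv}
\end{equation}
which is the value in the quadratic theory.

Finally apply Eq.~\eqref{conv} to $b_j-b_{j+\mathbf a}$ with $\mathbf a=(1,\pm1)$. These commutators are the space-time Fourier transforms of the measures $|1-e^{i\bk\cdot\mathbf a}|^2\mathcal A(\bk,\omega)$, taken in a periodic Bloch basis. The total variations of these measures are bounded, because $\|\xi\|\le C$. Convergence of the Fourier transforms therefore implies convergence against continuous functions of compact support. The sum of the two prefactors vanishes only at $\bk=0$ in the RBZ. Dividing by it and restricting to $\omega>0$ proves Eq.~\eqref{T2}.

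\end{document}
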